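# Unconditional Optimal Error Estimates for Backward Euler and BDF2 Immersed Finite Element Methods for Parabolic Moving Interface Problems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Immersed finite element (IFE) methods solve moving interface problems on a fixed mesh by changing the approximation space at every time step. For the backward Euler IFE method in two dimensions, Guo obtained an $L^2$ error of order $\tau+h^2|\log\tau|^{1/2}$, using the restriction $h^2\le\gamma\tau$ and a penalty of size $\tau^{-1}$. We prove the orders $\tau+h^2$ in $L^2$ and $\tau+h$ in $H^1$ with a fixed penalty, with no relation between $\tau$ and $h$, and with no additional regularity of the solution. We also show that the unmodified BDF2 scheme has order $\tau^2+h^2$ in $L^2$, although the time derivative of the solution jumps across the interface. Its $H^1$ error has order $\tau^{3/2}+h$, and the exponent $3/2$ is sharp. The results hold in two and three dimensions.

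## 1. Introduction

Diffusion through two materials separated by a moving boundary occurs in solidification, thin film growth and shape reconstruction. Let $\Omega\subset\mathbb R^d$, $d=2,3$, be divided by an interface $\Gamma(t)$ into $\Omega^-(t)$ and $\Omega^+(t)$, and let $\beta$ equal a constant $\beta^\pm>0$ in $\Omega^\pm(t)$. We study the problem

$$
\begin{aligned}
\partial_tu-\nabla\cdot(\beta\nabla u)&=f &&\text{in }\Omega^-(t)\cup\Omega^+(t),\\
[u]=0,\qquad[\beta\nabla u\cdot\mathbf n]&=0&&\text{on }\Gamma(t),\\
u&=0&&\text{on }\partial\Omega,
\end{aligned}\tag{1.1}
$$

for $0<t\le T$, with $u(0)=u_0$. Both $\nabla u$ and $\partial_tu$ generally jump across the interface.

Accurate time discretizations usually adapt to these jumps. Frei and Richter [6] obtain second order with space-time functions aligned with the interface. Lehrenfeld and Reusken [15] enrich a space-time finite element space, and Ma and Zheng [23] take differences along characteristics. On moving domains one can instead extend the previous solution to the current domain [14, 21, 7]. Recent unfitted analyses include an $L^2(H^1)$ estimate under a step size restriction [3] and a semidiscrete energy estimate for fluid–structure interaction [5].

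IFE methods build the jump conditions into the shape functions and keep the nodal unknowns of the standard linear element [17]. Their partially penalized form [19] is well understood for a stationary interface [11, 13, 20]. For a moving interface, Crank–Nicolson schemes and a method of lines were tested numerically in [12, 18].

The work closest to ours is that of Guo [9], which builds on Eriksson and Johnson [4] and Zunino [27]. Its main theorem concerns the backward Euler IFE solution with $d=2$, $f=0$ and step size $\tau=T/N$. With the penalty parameter $\sigma/\tau$, and under the condition $h^2\le\gamma\tau$ for small $\gamma$, it states

$$
\|u(t_N)-U^N\|_{L^2}+h\,|u(t_N)-U^N|_{H^1}\le C(u)\big(\tau+h^2\sqrt{\log(1+N)}\big).\tag{1.2}
$$

We know of no sharper estimate for IFE time stepping with a moving interface. The bound (1.2) excludes small time steps and gives no $H^1$ convergence for $\tau\sim h$. Some lower bound on $\tau$ is natural for arbitrarily changing spaces, since frequent changes can destroy convergence [2].

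In this article we analyze the $k$-step backward differentiation formula, $k=1,2$, with the usual fixed penalty. Theorem 5.3 gives

$$
\max_n\|u(t_n)-U^n\|_{L^2}\le C(u)(\tau^k+h^2),\qquad
\max_n|u(t_n)-U^n|_{H^1}\le C(u)(\tau^{(k+1)/2}+h),\tag{1.3}
$$

with no coupling between $\tau$ and $h$. For $k=1$ the required regularity of $u$ is implied by that in [9]. For $k=2$ the scheme uses no extension, characteristics or space-time quadrature. It reaches $L^2$ accuracy $O(h^2)$ in $O(h^{-1})$ steps.

Three observations lead to (1.3).

1. Up to a lower order term, the IFE stiffness form is Lipschitz continuous in time, even when the interface is nearly parallel to a mesh face. This gives parabolic smoothing for every step size.
2. The elliptic projection error, divided by $h^2$, is Hölder continuous in time down to the scale $h^2$, apart from a term that is smoother in space. This removes the logarithm.
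3. The BDF2 truncation error is of size one in the layer swept by the interface, but its leading part has mean zero across the layer. A duality argument then recovers second order.

The identification of IFE spaces with a fixed finite element space and the use of a discrete dual problem are taken from [9] and [4]. We also use time-weighted energy estimates [22], $G$-stability [1], elliptic reconstruction [24] and local energy estimates [26].

Section 2 lists the assumptions, and Section 3 describes the schemes. Section 4 contains the spatial estimates. Stability, consistency and convergence are proved in Section 5. Section 6 shows that the exponent $3/2$ cannot be improved.

## 2. Notations and Assumptions

We write $(\cdot,\cdot)_\omega$ and $\|\cdot\|_\omega$ for the inner product and norm of $L^2(\omega)$, omitting $\omega=\Omega$. The norm of $H^{-1}(\Omega)$ is $\|\cdot\|_{-1}$. Gradients of discontinuous functions are taken elementwise.

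Let $\Omega$ be a bounded convex polygon or polyhedron. We assume $\Omega^\pm(t)=\{X\in\Omega:\pm\varphi(X,t)>0\}$ for some $\varphi\in C^\infty(\mathbb R^{d+1})$. We also assume that, for some $\delta_0>0$ and all $t\in[0,T]$, we have $\varphi>\delta_0$ on $\partial\Omega$ and $|\nabla\varphi|\ge\delta_0$ on $\omega_{\delta_0}(t)$, where

$$
\omega_\delta(t)=\{X\in\Omega:|\varphi(X,t)|\le\delta\}.
$$

If $\Lambda$ bounds $|\partial_t\varphi|$, then $\beta(s)=\beta(t)$ outside $\omega_{\Lambda|t-s|}(t)$.

Cutting off $-\partial_t\varphi\,\nabla\varphi/|\nabla\varphi|^2$ away from $\Gamma(t)$ gives a smooth velocity $\mathcal V$ that vanishes near $\partial\Omega$. Its flow maps $\Omega^\pm(0)$ onto $\Omega^\pm(t)$, so trace, extension and regularity constants are uniform in $t$. The coarea formula and the trace theorem on the level sets of $\varphi$ give the strip inequalities (cf. [16])

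$$
\|w\|^2_{\omega_\delta(t)}\le C\delta\min\big\{\|w\|\,\|w\|_{H^1(\Omega)},\ \|w\|^2_{H^{2/3}(\Omega)}\big\},\qquad\delta>0.\tag{2.1}
$$

Let $\mathcal T_h$ be a shape regular, quasi-uniform mesh of closed simplices, with $h\le h_0$ sufficiently small. We assume that it is nonobtuse: the barycentric coordinates of each element satisfy $\nabla\lambda_i\cdot\nabla\lambda_j\le0$ for $i\ne j$. Cartesian triangular meshes and Kuhn tetrahedral meshes have this property. Let $V_h\subset H_0^1(\Omega)$ be the continuous linear finite element space, and let $I_h$ denote linear nodal interpolation.

On each element $K$,

$$
\|w\|^2_{K\cap\omega_\delta(t)}\le C\delta\big(h^{-1}\|w\|_K^2+h\|\nabla w\|_K^2\big).\tag{2.2}
$$

This is trivial for $\delta\ge h$. For $\delta<h$, extend $w$ to a cube of size $Ch$ with an axis parallel to $\nabla\varphi$ at a point of $K\cap\omega_\delta(t)$. Each line in that direction meets the strip in length at most $C\delta$, and the one-dimensional Sobolev inequality gives (2.2).

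Let $t_n=n\tau$ with $\tau=T/N$. The discrete interface at $t_n$ is the zero set of an elementwise affine, possibly discontinuous function $\varphi_h^n$. We assume

$$
\|\varphi_h^n-\varphi(t_n)\|_{L^\infty(\Omega)}\le Lh^2,\qquad
\|\varphi_h^n-\varphi_h^{n-1}\|_{L^\infty(\Omega)}\le L\tau.\tag{2.3}
$$

The standard choice $\hat\varphi^n=I_h\varphi(t_n)$ satisfies (2.3) for all $h$ and $\tau$ once $L$ is large enough, and we fix such an $L$.

The polyline through the intersection points of $\Gamma(t_n)$ with the mesh edges, also used in [9], satisfies the first inequality. Indeed, for a chord with endpoint $X_0$ and unit normal $\nu$, take $\varphi_h^n=(\nabla\varphi(X_0,t_n)\cdot\nu)\,\nu\cdot(X-X_0)$ and apply Rolle's theorem on the chord. On uncut elements take $\hat\varphi^n$. In the regime $h^2\le\gamma\tau$ of [9], the second inequality follows from the first with a larger $L$.

Constants $c,C>0$ may depend on $\Omega$, $T$, $\varphi$, $\beta^\pm$, $L$, the mesh regularity, and the fixed numbers $\sigma$ and $C_0$ of Section 3. They do not depend on $h$, $\tau$ or the way the interface cuts the mesh.

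Define $\mathcal G(t):L^2(\Omega)\to H_0^1(\Omega)$ by $(\beta(t)\nabla\mathcal G(t)g,\nabla v)=(g,v)$ for all $v\in H_0^1(\Omega)$. The norms $\|\nabla\mathcal G(t)g\|$ and $\|g\|_{-1}$ are equivalent.

**Lemma 2.1.** *Let $z=\mathcal G(t)g$. The restrictions of $z$ to $\Omega^\pm(t)$ have extensions $z^\pm\in H^2(\Omega)$ such that, with $\|z\|_{2,\omega}=\sum_\pm\|z^\pm\|_{H^2(\omega)}$,*

$$
\|z\|_{2,\Omega}\le C\|g\|,\qquad\|\nabla z^\pm\|^2_{\omega_\delta(t)}\le C\delta\|g\|\,\|g\|_{-1},\tag{2.4}
$$

$$
\|z\|_{2,\omega_\delta(t)}\le C\delta^{1/6}\sum_\pm\|g\|_{H^{1/2}(\Omega^\pm(t))},\tag{2.5}
$$

$$
\|\nabla(\mathcal G(t)-\mathcal G(s))g\|\le C|t-s|^{1/2}\|g\|.\tag{2.6}
$$

*Proof.* Let $\psi$ be a smooth cutoff equal to one on $\omega_{\delta_0/2}(t)$ and supported in $\omega_{3\delta_0/4}(t)$. Local regularity for transmission problems [25, Theorem 4.20] gives

$$
\sum_\pm\|\psi z\|_{H^{2+r}(\Omega^\pm(t))}\le C\sum_\pm\|g\|_{H^r(\Omega^\pm(t))}
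$$

for $r=0,1$, and hence for $r=1/2$ by interpolation. On a convex domain, $\|w\|_{H^2}\le C\|\Delta w\|$ for $w\in H_0^1(\Omega)$ with $\Delta w\in L^2(\Omega)$ [8, Theorem 3.2.1.2]. This bounds $(1-\psi)z$ in $H^2(\Omega)$.

Define $z^\pm$ as the Stein extension of $(\psi z)|_{\Omega^\pm(t)}$ plus $(1-\psi)z\,\mathbf 1_{\Omega^\pm(t)}$. Then $\|z^\pm\|_{H^1}\le C\|g\|_{-1}$, and (2.4) follows using (2.1). For $\delta\le\delta_0/2$, the embedding $H^{1/2}\subset L^3$ and $|\omega_\delta|\le C\delta$ give (2.5). For larger $\delta$ it follows from (2.4).

Finally, subtracting the two weak forms bounds the left side of (2.6) by $C\|\nabla z\|_{\omega_{\Lambda|t-s|}(t)}$, and (2.4) applies. ∎

Let $Q=\Omega\times(0,T)$ and $Q^\pm=\{(X,t)\in Q:\pm\varphi>0\}$. We consider a weak solution $u\in H^1(Q)$ of (1.1), write $q=\partial_tu$, and assume for the $k$-step method that

$$
\mathcal N_k:=\sum_\pm\big(\|q\|_{H^k(Q^\pm)}+\|f\|_{H^1(Q^\pm)}\big)<\infty.\tag{2.7}
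$$

Let $q^\pm$ and $f^\pm$ be Stein extensions from $Q^\pm$ to $\mathbb R^{d+1}$. By the trace theorem, $\|q^\pm(t)\|_{H^{k-1/2}}+\|f^\pm(t)\|_{H^{1/2}}\le C\mathcal N_k$ for every $t$. These traces define $q(t)$ and $f(t)$ on $\Omega^\pm(t)$. With $\chi^\pm(t)=\mathbf 1_{\Omega^\pm(t)}$ we have

$$
q(t)-q(s)=\sum_\pm\chi^\pm(s)\big(q^\pm(t)-q^\pm(s)\big)+\big(\chi^+(t)-\chi^+(s)\big)(q^+-q^-)(t).\tag{2.8}
$$

The same identity holds for $F=f-q$. Using $H^{1/2}\subset L^3$ again, we obtain the first two of the bounds

$$
\|F(t)\|\le C\mathcal N_1,\qquad\|F(t)-F(s)\|\le C|t-s|^{1/6}\mathcal N_1,\qquad\|u(t)\|_{2,\omega_\delta(t)}\le C\delta^{1/6}\mathcal N_1.\tag{2.9}
$$

By continuity in $L^2$, the equation $u(t)=\mathcal G(t)F(t)$ holds for every $t$, and (2.5) gives the third bound.

We shall also use the Reynolds transport formula

$$
\frac d{dt}\int_{\Omega^\pm(t)}j\,dX=\int_{\Omega^\pm(t)}\big(\partial_tj+\nabla\cdot(\mathcal Vj)\big)\,dX,\qquad j\in W^{1,1}(Q).\tag{2.10}
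$$

## 3. IFE Discretization

### 3.1. Spatial Discretization

Let $\kappa=\beta^-/\beta^+-1>-1$. For a nonconstant affine function $\phi$ on $K$, put $\ell=\phi/|\nabla\phi|$, $\nu=\nabla\ell$ and $\ell_+=\max(\ell,0)$. The local IFE space is

$$
S_K(\phi)=\{\,p+\kappa(\nabla p\cdot\nu)\ell_+\ :\ p\in\mathbb P_1\,\}.\tag{3.1}
$$

Its functions have the affine pieces $v^-=p$ and $v^+=p+\kappa(\nabla p\cdot\nu)\ell$. They are exactly the piecewise affine functions satisfying the jump conditions on $\{\phi=0\}$.

The next lemma is essentially known; see [10, 13] for explicit formulas and unisolvence, and [9] for the norm equivalences. We include a proof valid in both dimensions.

**Lemma 3.1.** *For each $y\in\mathbb P_1$ there is a unique $v=J_\phi y\in S_K(\phi)$ with $I_hv=y$. It is*

$$
J_\phi y=y+\mu\,(\ell_+-I_h\ell_+),\qquad\mu=\frac{\kappa\,\nabla y\cdot\nu}{1+\kappa\Theta},\qquad\Theta=\nu\cdot\nabla I_h\ell_+\in[0,1].\tag{3.2}
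$$

*Moreover,*

$$
c|\nabla y|\le|\nabla v^\pm|\le C|\nabla y|,\qquad|v-y|\le Ch|\nabla y|,\qquad c\|y\|_K\le\|v\|_K\le C\|y\|_K.\tag{3.3}
$$

*On a face $e$ we have $|v-y|\le C|\nabla y|\operatorname{osc}_e\ell$, and $v=y$ there if $\phi$ does not change sign on $e$.*

*Proof.* Let $\ell_i$ be the vertex values of $\ell$, and put $w_{ij}=-\nabla\lambda_i\cdot\nabla\lambda_j\ge0$. Then

$$
\Theta=\sum_{i<j}w_{ij}(\ell_i-\ell_j)\big((\ell_i)_+-(\ell_j)_+\big),\qquad1=\sum_{i<j}w_{ij}(\ell_i-\ell_j)^2.
$$

Hence $0\le\Theta\le1$ and $1+\kappa\Theta\ge\min(1,1+\kappa)>0$.

The equation $y=p+\kappa(\nabla p\cdot\nu)I_h\ell_+$ implies $\nabla y\cdot\nu=(1+\kappa\Theta)\nabla p\cdot\nu$. It therefore has a unique solution $p$, which gives (3.2). The pointwise bounds follow from these formulas and $|\nabla I_h\ell_+|\le C$. The upper $L^2$ bound follows from the inverse inequality for $y$.

On one side of $\{\phi=0\}$, the element contains a ball of radius $ch$, and $v$ is affine on that ball. Since $|\nabla v^+|$ and $|\nabla v^-|$ are comparable, $\|v\|_{L^\infty(K)}\le Ch^{-d/2}\|v\|_K$. This gives the lower $L^2$ bound. ∎

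If $\phi$ does not change sign on $K$, then $J_\phi$ is the identity. We use the same convention for constant $\phi$. Applying $J_{\varphi_h^n}$ on each element defines an isomorphism $J^n$ from $V_h$ onto the global IFE space $S_h^n$. We write $\tilde v=(J^n)^{-1}v$. By (3.3), the Poincaré and inverse inequalities of $V_h$ carry over to $S_h^n$.

We use the following sets:

- $\mathcal M^n=\omega_{Lh^2}(t_n)$, outside which $\varphi_h^n$ and $\varphi(t_n)$ have the same sign;
- $\mathcal B^n$, the union of the elements meeting $\mathcal M^n$, and its complement $\mathcal O^n=\Omega\setminus\mathcal B^n$;
- $\mathcal F^n$, the collection of faces meeting $\mathcal M^n$.

A function $v\in S_h^n$ equals $\tilde v$ on $\mathcal O^n$ and jumps only across faces in $\mathcal F^n$. Both neighbors of such a face lie in $\mathcal B^n$.

On each element, let $b^n$ be a Borel function with values in $\{\beta^-,\beta^+\}$ that equals $\beta(t_n)$ outside $\mathcal M^n$. This allows both the exact coefficient and the coefficient determined by the discrete interface. For $e=K_1\cap K_2$, let $\mathbf n_e$ point into $K_2$, let $[v]=v|_{K_1}-v|_{K_2}$, and let $\{\cdot\}$ denote the average. With $h_e=\operatorname{diam}e$, the partially penalized form of [19] is

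$$
a^n(v,w)=(b^n\nabla v,\nabla w)-\sum_{e\in\mathcal F^n}\int_e\Big(\{b^n\nabla v\cdot\mathbf n_e\}[w]+\{b^n\nabla w\cdot\mathbf n_e\}[v]-\frac{\sigma}{h_e}[v][w]\Big)ds.\tag{3.4}
$$

The form $a^n_{\mathcal B}(v,w)=a^n(v,w)-(\beta(t_n)\nabla v,\nabla w)_{\mathcal O^n}$ depends only on the restrictions of $v$ and $w$ to $\mathcal B^n$. By (3.3),

$$
h\|\{b^n\nabla v\cdot\mathbf n_e\}\|_e^2+h^{-1}\|[v]\|_e^2\le C\|\nabla v\|^2_{K_1\cup K_2}.
$$

We fix $\sigma$ sufficiently large, depending only on $\beta^\pm$ and the mesh regularity. Young's inequality then gives, for $v,w\in S_h^n$,

$$
a^n_{\mathcal B}(v,v)\ge c\|\nabla v\|^2_{\mathcal B^n},\qquad a^n(v,v)\ge c\|\nabla v\|^2,\qquad|a^n(v,w)|\le C\|\nabla v\|\|\nabla w\|.\tag{3.5}
$$

Define $\mathcal G_h^n:L^2(\Omega)\to S_h^n$ and $\mathcal L_h^n:S_h^n\to S_h^n$ by

$$
a^n(\mathcal G_h^ng,v)=(g,v),\qquad(\mathcal L_h^nw,v)=a^n(w,v)\qquad\forall v\in S_h^n.
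$$

### 3.2. Temporal Discretization

Put $Dv^n=\tau^{-1}\sum_{j=0}^k\alpha_jv^{n-j}$, where $(\alpha_j)=(1,-1)$ for $k=1$ and $(\alpha_j)=(\frac32,-2,\frac12)$ for $k=2$. The method is to find $U^n\in S_h^n$, $k\le n\le N$, such that

$$
(DU^n,v)+a^n(U^n,v)=(f(t_n),v)\qquad\forall v\in S_h^n.\tag{3.6}
$$

The starting values may be any $L^2$ functions satisfying

$$
\|u_0-U^0\|\le C_0h^2\mathcal N_k,\qquad\text{and, if }k=2,\quad\|u(t_1)-U^1\|\le C_0(\tau^2+h^2)\mathcal N_2.\tag{3.7}
$$

Remark 5.4 gives computable choices.

For a symmetric positive semidefinite form $s$, put $G_s(v,w)=\frac12s(v,v)$ if $k=1$, and $G_s(v,w)=\frac14s(v,v)+\frac14s(2v-w,2v-w)$ if $k=2$. Expanding both sides verifies the $G$-stability inequality

$$
\tau s(Dv^n,v^n)\ge G_s(v^n,v^{n-1})-G_s(v^{n-1},v^{n-2}).\tag{3.8}
$$

Write $u^n=u(t_n)$, and split the error $E^n=u^n-U^n$ into

$$
\eta^n=u^n-\mathcal G_h^nF(t_n),\qquad\xi^n=\mathcal G_h^nF(t_n)-U^n.
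$$

With the truncation error $r^n=Du^n-q(t_n)$, the scheme gives

$$
(D\xi^n,v)+a^n(\xi^n,v)=(r^n-D\eta^n,v)\qquad\forall v\in S_h^n,\quad n\ge k.\tag{3.9}
$$

## 4. Some Fundamental Estimates

We first measure how the spaces and forms change in time. Let $\hat a^n(y,w)$, for $y,w\in V_h$, be the form (3.4) built from the continuous level set $\hat\varphi^n$ and the coefficient determined by its sign, evaluated at the corresponding IFE images of $y$ and $w$. It is symmetric, and uniformly coercive and bounded on $V_h$. It is used only in the analysis.

For a face $e$, let $|\nabla w|_e$ be the sum of $|\nabla w|$ over the two adjacent elements.

**Lemma 4.1.** *For $y,w\in V_h$ and $e\in\mathcal F^n$,*

$$
\|(J^n-J^{n-1})y\|\le C\tau\|\nabla y\|,\tag{4.1}
$$

$$
|a^n(J^ny,J^nw)-\hat a^n(y,w)|\le Ch\|\nabla y\|\|\nabla w\|,\tag{4.2}
$$

$$
|\hat a^n(y,y)-\hat a^{n-1}(y,y)|\le\frac{C\tau}{\tau+h}\|\nabla y\|^2_{\omega_{C(\tau+h)}(t_n)},\tag{4.3}
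$$

$$
\int_{e\cap\mathcal M^n}|[J^nw]|\,ds\le Ch^{d+1}|\nabla w|_e.\tag{4.4}
$$

*Proof.* If $\tau\ge h$, then (4.1) follows from (3.3). So does (4.3), because the two forms have the same local contributions outside $\omega_{C\tau}(t_n)$. For these two estimates we may therefore assume $\tau<h$.

We compare two level sets with $\|\phi-\phi'\|_{L^\infty}\le\epsilon\le Ch$. For (4.1), (4.2) and (4.3), respectively, take

$$
(\phi,\phi',\epsilon)=(\varphi_h^{n-1},\varphi_h^n,L\tau),\qquad(\varphi_h^n,\hat\varphi^n,2Lh^2),\qquad(\hat\varphi^{n-1},\hat\varphi^n,L\tau).
$$

Let $J,J'$ be the associated maps and let $\Sigma=\{|\phi'|\le\epsilon\}$. On elements not meeting $\Sigma$, both maps are the identity.

On an element meeting $\Sigma$, the first bound in (2.3) gives $|\phi|+|\phi'|\le Ch$ and $|\nabla\phi|,|\nabla\phi'|\ge\delta_0/2$. Also $|\nabla(\phi-\phi')|\le C\epsilon/h$. The quantities in (3.2) therefore satisfy

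$$
|\ell-\ell'|\le C\epsilon,\qquad|\nu-\nu'|+|\Theta-\Theta'|\le C\epsilon/h,\qquad|\mu-\mu'|\le C(\epsilon/h)|\nabla y|.
$$

Consequently,

$$
|Jy-J'y|+h\sum_\pm|\nabla(Jy)^\pm-\nabla(J'y)^\pm|\le C\epsilon|\nabla y|.\tag{4.5}
$$

This proves (4.1).

In the other two cases $\phi'$ is continuous, and outside $\Sigma$ the signs of the level sets and the two coefficients agree. Since $|K\cap\Sigma|\le C\epsilon h^{d-1}$, estimate (4.5) shows that the volume terms on $K$ differ by at most $C\epsilon h^{d-1}|\nabla y||\nabla w|$.

On a face not meeting $\Sigma$, all jumps vanish. On any other face,

$$
|[Jw]-[J'w]|\le C\epsilon|\nabla w|_e,\qquad|[Jw]|+|[J'w]|\le Ch|\nabla w|_e.
$$

Thus $C\epsilon h^{d-1}|\nabla y|_e|\nabla w|_e$ bounds the difference of the penalty terms. It also bounds the effect of replacing $[Jw]$ by $[J'w]$ in a flux term and, by (4.5), the effect of then replacing the flux on $e\setminus\Sigma$.

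It remains to treat $e\cap\Sigma$, which may be the whole face. Put $o=\operatorname{osc}_e\phi'$. Lemma 3.1 gives $|[J'w]|\le Co|\nabla w|_e$. The tangential gradient of $\phi'$ is at least $o/h$, so $o\,|e\cap\Sigma|\le C\epsilon h^{d-1}$. Hence

$$
\int_{e\cap\Sigma}|[J'w]|\,ds\le C\epsilon h^{d-1}|\nabla w|_e.\tag{4.6}
$$

Both fluxes are bounded by $C|\nabla y|_e$, so this part obeys the same bound as the others.

After summation, the forms differ by at most $C(\epsilon/h)\|\nabla y\|_{\omega_{Ch}(t_n)}\|\nabla w\|_{\omega_{Ch}(t_n)}$. This proves (4.2) and (4.3). In the case of (4.2) we have $\mathcal M^n\subset\Sigma$, so (4.5) and (4.6) give (4.4). ∎

Optimal elliptic error bounds for IFE methods are known [11, 13]. We need to separate the contribution of the interface elements, so we derive a localized version. In the next two results $n$ is fixed and omitted from the sets and coefficients.

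For $z=\mathcal G(t_n)g$, put $\Pi z=J^nI_hz$. For $K\subset\mathcal B$, let $B_K\supset K$ be a ball of radius $Ch$ centered on $\Gamma(t_n)$. These balls have bounded overlap and lie in $\omega_{Ch}$. On $K$ define

$$
\langle z\rangle_K=h^{-d/2}\|z\|_{2,B_K},\qquad R_z=\sum_\pm|\nabla z^\pm-\nabla(\Pi z)^\pm|,
$$

and let $\mathbf j_z=\beta\nabla z-b\nabla\Pi z$ be the flux error.

**Lemma 4.2.** *For $K\subset\mathcal B$,*

$$
h^{-2}\|z-\Pi z\|_{L^\infty(K)}+h^{-1-d/2}\|R_z\|_K+h^{-d/2}\|\nabla R_z\|_K+|\nabla I_hz|\le C\langle z\rangle_K.\tag{4.7}
$$

*Almost everywhere in $K$ and on $\partial K$,*

$$
|\nabla(z-\Pi z)|+|\mathbf j_z|\le CR_z+C|\nabla I_hz|\,\mathbf 1_{\mathcal M}.\tag{4.8}
$$

*Proof.* Write $m=\langle z\rangle_K$. The averaged linear Taylor polynomials $l^\pm$ of $z^\pm$ on $B_K$ satisfy

$$
\|z^\pm-l^\pm\|_{L^\infty(B_K)}\le Ch^2m,\qquad\|\nabla(z^\pm-l^\pm)\|_{B_K}\le Ch^{1+d/2}m,\qquad|\nabla l^\pm|\le Cm.
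$$

The set $\Gamma\cap B_K$ has measure at least $ch^{d-1}$. By the scaled trace inequality, it contains a point $X_0$ at which $|\nabla(z^\pm-l^\pm)|\le Chm$ and the jump relations

$$
z^+=z^-,\qquad\nabla z^+=\nabla z^-+\kappa(\nabla z^-\cdot\mathbf n)\mathbf n
$$

hold. By (2.3), $|\ell(X_0)|\le Ch^2$ and $|\mathbf n(X_0)-\nu|\le Ch$, with $\mathbf n$ pointing into $\Omega^+$.

Let $p$ be the local IFE function with $p^-=l^-$. The jump relations give $|(p^+-l^+)(X_0)|\le Ch^2m$ and $|\nabla(p^+-l^+)|\le Chm$. Thus $p^\pm$ satisfy the same three bounds as $l^\pm$.

Outside $\mathcal M$ we have $z-p=z^\pm-p^\pm$, and on $K\cap\mathcal M$ we have $|p^+-p^-|\le Ch^2m$. Hence $\|z-p\|_{L^\infty(K)}\le Ch^2m$. Applying (3.3) to $\Pi z-p=J^nI_h(z-p)$ proves (4.7).

Estimate (4.8) is immediate outside $\mathcal M$. In $\mathcal M$, use $|\nabla z^\pm|\le R_z+C|\nabla I_hz|$ and (3.3). ∎

**Theorem 4.3.** *For $F,g\in L^2(\Omega)$, let*

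$$
w=\mathcal G(t_n)F,\qquad z=\mathcal G(t_n)g,\qquad\eta=w-\mathcal G_h^nF,\qquad\theta=\mathcal G_h^nF-\Pi w.
$$

*Then, for all $v\in S_h^n$,*

$$
\big|a^n(\theta,v)-(\beta\nabla(w-I_hw),\nabla v)_{\mathcal O}\big|\le Ch\|w\|_{2,\omega_{Ch}}\|\nabla v\|_{\mathcal B},\tag{4.9}
$$

$$
\|\eta\|+\|\theta\|+h\|\nabla\eta\|+h\|\nabla\theta\|\le Ch^2\|F\|,\tag{4.10}
$$

*and*

$$
\begin{aligned}
\big|(\eta,g)-(\beta\nabla\eta,\nabla(z-I_hz))_{\mathcal O}\big|
\le{}&Ch\big(\|\nabla\theta\|_{\mathcal B}+h\|w\|_{2,\omega_{Ch}}+h^{3/2}\|F\|\big)\|g\|\\
&+Ch^2\|F\|\,\|g\|^{1/2}\|g\|_{-1}^{1/2}.
\end{aligned}\tag{4.11}
$$

*Proof.* On $K\subset\mathcal B$, estimates (2.2) and (4.7) and the trace inequality give

$$
|K\cap\mathcal M|\le Ch^{d+1},\qquad
h\int_KR_z+h^2\int_{\partial K}R_z+\int_{K\cap\mathcal M}R_z\le Ch^{d+2}\langle z\rangle_K.\tag{4.12}
$$

Since $z$ is continuous, $|[\Pi z]|\le Ch^2\langle z\rangle_e$, where $\langle z\rangle_e$ is the sum over the two neighbors of $e$. Since $|\nabla I_hz|\le C(|\nabla z^-|+R_z)$, estimates (2.4) and (4.7) also give

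$$
\|\nabla I_hz\|_{\mathcal B}\le Ch^{1/2}\|g\|^{1/2}\|g\|_{-1}^{1/2}+Ch\|g\|\le Ch^{1/2}\|g\|.\tag{4.13}
$$

The same bounds hold for $w$.

The field $\beta\nabla z$ has bounded variation, and at almost every point of a face its one-sided trace is one of $\beta^\pm\nabla z^\pm$. Its divergence is in $L^2$, so its normal trace is single valued. Green's formula therefore reads

$$
(g,v)=(\beta\nabla z,\nabla v)-\sum_{e\in\mathcal F}\int_e\{\beta\nabla z\cdot\mathbf n_e\}[v],\qquad v\in H_0^1(\Omega)+S_h^n.
$$

For $v\in S_h^n$, the functional $\mathcal C_z(v)=(g,v)-a^n(\Pi z,v)$ thus equals

$$
(\mathbf j_z,\nabla v)-\sum_{e\in\mathcal F}\int_e\Big(\{\mathbf j_z\cdot\mathbf n_e\}[v]-\{b\nabla v\cdot\mathbf n_e\}[\Pi z]+\frac\sigma{h_e}[\Pi z][v]\Big).
$$

By (4.8) and (4.12), an element $K\subset\mathcal B$ contributes at most $Ch^{d+1}\langle z\rangle_K|\nabla\tilde v|$. A face contributes at most $Ch^{d+1}\langle z\rangle_e|\nabla\tilde v|_e$, where (4.4) handles the indicator term in (4.8). Summing gives

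$$
\big|\mathcal C_z(v)-(\beta\nabla(z-I_hz),\nabla v)_{\mathcal O}\big|\le Ch\|z\|_{2,\omega_{Ch}}\|\nabla v\|_{\mathcal B}.\tag{4.14}
$$

Since $a^n(\theta,v)=\mathcal C_w(v)$, this proves (4.9). Taking $v=\theta$ gives $\|\nabla\theta\|\le Ch\|F\|$. Lemma 4.2, (4.12) and (4.13) give $\|w-\Pi w\|+h\|\nabla(w-\Pi w)\|\le Ch^2\|F\|$. The gradient bounds in (4.10) follow.

By symmetry, $(\theta,g)=\mathcal C_z(\theta)+\mathcal C_w(\Pi z)$. Applying Green's formula to $(w-\Pi w,g)$, we obtain

$$
\begin{aligned}
(\eta,g)+\mathcal C_z(\theta)={}&(\beta\nabla(w-\Pi w),\nabla(z-\Pi z))+((b-\beta)\nabla\Pi w,\nabla\Pi z)\\
&+\sum_{e\in\mathcal F}\int_e\Big(\{\mathbf j_w\cdot\mathbf n_e\}[\Pi z]+\{\mathbf j_z\cdot\mathbf n_e\}[\Pi w]+\frac\sigma{h_e}[\Pi w][\Pi z]\Big).
\end{aligned}
$$

By (4.8) and (4.12), an element $K\subset\mathcal B$ contributes to the right side at most

$$
Ch^{d+2}\langle w\rangle_K\langle z\rangle_K+Ch^{d+1}|\nabla I_hw||\nabla I_hz|.
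$$

The corresponding bound holds for each face, again by (4.4). The total from $\mathcal B$ and $\mathcal F$ is at most

$$
Ch^2\|w\|_{2,\omega_{Ch}}\|g\|+Ch\|\nabla I_hw\|_{\mathcal B}\|\nabla I_hz\|_{\mathcal B}.
$$

Now use (4.13), and (4.14) with $v=\theta$, to obtain (4.11). That estimate and the gradient bounds give $|(\eta,g)|\le Ch^2\|F\|\|g\|$, which completes (4.10). ∎

For $v\in S_h^n$, put $|v|_{*}=\|\nabla v\|^{1/2}\|\mathcal L_h^nv\|^{1/2}$. This quantity controls the gradient near the interface.

**Lemma 4.4.** *Let $v\in S_h^n$, $z=\mathcal G(t_n)\mathcal L_h^nv$ and $\delta>0$. Then*

$$
h\|\mathcal L_h^nv\|+\|\mathcal L_h^nv\|_{-1}+\|\nabla z\|\le C\|\nabla v\|,\qquad\|z-v\|\le C\min\{h\|\nabla v\|,\ h^{3/2}|v|_*\},\tag{4.15}
$$

$$
\|\nabla z\|^2_{\omega_\delta(t_n)}\le C\delta|v|_*^2,\qquad\|\nabla\tilde v\|^2_{\omega_\delta(t_n)}\le C(\delta+h)|v|_*^2,\tag{4.16}
$$

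$$
\|v\|^2_{\omega_\delta(t_n)}\le C\delta\|v\|\|\nabla v\|.\tag{4.17}
$$

*Proof.* The bound on $h\|\mathcal L_h^nv\|$ follows from (3.5) and the inverse inequality. Since $v=\mathcal G_h^n\mathcal L_h^nv$, estimate (4.10) gives $\|z-v\|+h\|\nabla(z-v)\|\le Ch^2\|\mathcal L_h^nv\|$. This implies (4.15) and $\|\nabla(z-v)\|^2\le Ch|v|_*^2$. Then (2.4) and (3.3) give (4.16).

By (2.2), (3.3) and the inverse inequality,

$$
\|v\|^2_{\omega_\delta(t_n)}\le C\min(1,\delta/h)\,\|\tilde v\|^2_{\omega_{\delta+Ch}(t_n)}.
$$

Applying (2.1) to $\tilde v$ proves (4.17). ∎

The next result is what removes the logarithm. Any positive exponent in place of $1/72$ would serve.

**Theorem 4.5.** *Let $0\le n,m\le N$ and $\rho\ge|t_n-t_m|+h^2$. For every $g\in L^2(\Omega)$,*

$$
|(\eta^n-\eta^m,g)|\le Ch^2\mathcal N_1\big(\rho^{1/72}\|g\|+\|g\|^{1/2}\|g\|_{-1}^{1/2}\big).\tag{4.18}
$$

*Proof.* Normalize $\mathcal N_1=1$. By (4.10) we may assume that $\rho$ is below a small fixed constant. Put $\delta=\rho^{1/6}$, so that $h\le\delta^3$ and $|t_n-t_m|\le\delta^6$. Strips without a time argument refer to $t_m$, and $j\in\{n,m\}$.

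For small $\rho$, the sets $\mathcal B^j$ and $\omega_{Ch}(t_j)$ lie in $\omega_\delta$, and $\beta(t_n)=\beta(t_m)$ outside $\omega_\delta$. Also, $\varphi(t_m)$ oscillates by less than $\delta$ on each element. Let $P$ be the union of the elements meeting $\omega_{4\delta}$, so $P\subset\omega_{5\delta}$. Put

$$
z^j=\mathcal G(t_j)g,\qquad\theta^j=\mathcal G_h^jF(t_j)-J^jI_hu^j.
$$

We use cutoffs $0\le\psi\le1$ that are smooth functions of $\varphi(t_m)/\delta$. Subtracting a value of $\psi$ on each element and using the inverse inequality gives

$$
\|\nabla I_h(\psi y)-\psi\nabla y\|\le C\delta^{-1}\|y\|,\qquad y\in V_h.\tag{4.19}
$$

*Step 1: the region near the interface.* Let $\psi=1$ on $\omega_{5\delta}$ and $\psi=0$ outside $\omega_{6\delta}$. The function $v=J^jI_h(\psi\tilde\theta^j)$ equals $\theta^j$ on $\mathcal B^j$ and is supported in $\omega_{7\delta}$. By (4.10) and (4.19), $\|\nabla v\|\le Ch$. Using (3.5) and (4.19) on the left, and (4.9) and (2.9) on the right, we get

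$$
c\|\nabla\theta^j\|_P^2-Ch^3\delta^{-1}\le a^j(\theta^j,v)\le Ch\|u^j\|_{2,\omega_{7\delta}}\|\nabla v\|\le Ch^2\delta^{1/6}.
$$

Hence $\|\nabla\theta^j\|_P+\|\nabla\eta^j\|_{P\setminus\mathcal B^j}\le Ch\delta^{1/12}$. Inserting this into (4.11) yields

$$
\big|(\eta^j,g)-(\beta\nabla\eta^j,\nabla(z^j-I_hz^j))_{\Omega\setminus P}\big|\le Ch^2\big(\delta^{1/12}\|g\|+\|g\|^{1/2}\|g\|_{-1}^{1/2}\big).\tag{4.20}
$$

*Step 2: the exact solutions away from the interface.* The function $z^n-z^m$ is harmonic outside $\omega_\delta$. Let $\psi=0$ on $\omega_{3\delta/2}$ and $\psi=1$ outside $\omega_{2\delta}$. Applying $H^2$ regularity of the Laplacian to $\psi(z^n-z^m)$ and using (2.6), we find

$$
\|z^n-z^m\|_{H^2(\Omega\setminus\omega_{2\delta})}\le C\delta^{-2}\rho^{1/2}\|g\|=C\delta\|g\|.\tag{4.21}
$$

Next write

$$
w:=u^n-u^m=\mathcal G(t_n)\big(F(t_n)-F(t_m)\big)+\big(\mathcal G(t_n)-\mathcal G(t_m)\big)F(t_m).
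$$

By (2.4), (2.9) and (4.21) with $g=F(t_m)$, we have $\|w\|_{H^2(\Omega\setminus\omega_{2\delta})}\le C\delta$.

*Step 3: the discrete solutions away from the interface.* Let $\psi=0$ on $\omega_{3\delta}$ and $\psi=1$ outside $\omega_{4\delta}$. Put $y=\tilde\theta^n-\tilde\theta^m$ and $v=I_h(\psi y)$. Then $\|\nabla v\|\le Ch$, and $v$ vanishes on every element meeting $\omega_{2\delta}$. Thus $v\in S_h^n\cap S_h^m$, and the right side of (4.9) is zero at both times. Subtracting the two identities gives

$$
(\beta\nabla y,\nabla v)=(\beta\nabla(w-I_hw),\nabla v)\le Ch^2\delta.
$$

By (4.19), $\|\nabla y\|^2_{\Omega\setminus P}\le C(h^2\delta+h^3\delta^{-1})$. Therefore $\|\nabla(\eta^n-\eta^m)\|_{\Omega\setminus P}\le Ch\delta^{1/2}$.

This bound and (4.21) show that the integrals over $\Omega\setminus P$ in (4.20), for $j=n$ and $j=m$, differ by at most $Ch^2\delta^{1/2}\|g\|$. Since $\delta^{1/12}=\rho^{1/72}$, the theorem follows. ∎

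## 5. Error Estimates

We begin with stability. No condition on $\tau$ is needed.

**Theorem 5.1 (Stability).** *Let $0\le m\le M\le N$ and $Y^n=0$ for $n<m$. Suppose $Y^n\in S_h^n$ satisfies*

$$
(DY^n,v)+a^n(Y^n,v)=(g^n,v)\qquad\forall v\in S_h^n,\quad m\le n\le M.
$$

*Put $A_n=\sum_{j=0}^2\|\nabla Y^{n-j}\|$. With sums and maxima over $m\le n\le M$,*

$$
\max\|Y^n\|^2+\tau\sum\|\nabla Y^n\|^2\le C\Big(\tau\sum\|g^n\|\Big)^2,\tag{5.1}
$$

$$
\|DY^n+\mathcal L_h^nY^n\|\le\|g^n\|+CA_n,\tag{5.2}
$$

$$
\max\|\nabla Y^n\|^2+\tau\sum\|\mathcal L_h^nY^n\|^2\le C\tau\sum\|g^n\|^2.\tag{5.3}
$$

*If $g^m=\zeta/\tau$ and $g^n=0$ for $n>m$, then*

$$
\tau\sum(t_n-t_m+\tau+h^2)\|\mathcal L_h^nY^n\|^2\le C\|\zeta\|^2.\tag{5.4}
$$

*Proof of (5.1).* Test with $\tau Y^n$, apply (3.8) to the $L^2$ inner product, and sum using (3.5).

*Proof of (5.2).* Put $y^n=\tilde Y^n$. Then $DY^n=J^nDy^n+\pi^n$, where

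$$
\pi^n=\tau^{-1}\sum_{j=1}^k\alpha_j(J^{n-j}-J^n)y^{n-j}
$$

and terms with $n-j<m$ are omitted. By (4.1), $\|\pi^n\|\le CA_n$. With the $L^2$ projection $\mathcal P^n$ onto $S_h^n$, the scheme becomes

$$
J^nDy^n+\mathcal L_h^nY^n=\mathcal P^n(g^n-\pi^n),\tag{5.5}
$$

and (5.2) follows.

*Proof of (5.3).* Write $x_n=\|\mathcal L_h^nY^n\|$, with $x_n=0$ for $n<m$. Testing (5.5) with $\mathcal L_h^nY^n$ gives

$$
a^n(J^nDy^n,J^ny^n)+x_n^2\le(\|g^n\|+CA_n)x_n.
$$

By (4.2), the inverse inequality and (5.5), replacing the first term by $\hat a^n(Dy^n,y^n)$ causes an error of at most

$$
C\|Dy^n\|\|\nabla y^n\|\le C(x_n+\|g^n\|+A_n)A_n.
$$

Hence $\hat a^n(Dy^n,y^n)+\frac12x_n^2\le C(\|g^n\|^2+A_n^2)$.

Define $\mathcal E_n=G_{\hat a^n}(y^n,y^{n-1})$ and $\mathcal E_{m-1}=0$. Then $\mathcal E_n\ge c\|\nabla Y^n\|^2$ and $\mathcal E_{n-1}\le CA_n^2$. The strip in (4.3) lies in strips of comparable width at $t_{n-1}$ and $t_{n-2}$. Thus (4.3) and (4.16) give

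$$
G_{\hat a^n}(y^{n-1},y^{n-2})\le\mathcal E_{n-1}+C\tau A_n(x_{n-1}+x_{n-2}).
$$

By (3.8) and Young's inequality,

$$
\mathcal E_n-\mathcal E_{n-1}+\frac\tau2x_n^2\le\frac\tau{20}(x_{n-1}^2+x_{n-2}^2)+C\tau(\|g^n\|^2+A_n^2).\tag{5.6}
$$

Summing and using (5.1) proves (5.3).

*Proof of (5.4).* Multiply (5.6) by $s_n=t_n-t_m+\tau$ and sum. For $n\ge m$ we have $s_{n+1}+s_{n+2}\le5s_n$, so the terms containing $x_{n-1}$ and $x_{n-2}$ are absorbed. Also

$$
s_n(\mathcal E_n-\mathcal E_{n-1})=s_n\mathcal E_n-s_{n-1}\mathcal E_{n-1}-\tau\mathcal E_{n-1}.
$$

By (5.1), it follows that

$$
\tau\sum s_nx_n^2\le C\|\zeta\|^2+C\tau\sum A_n^2\le C\|\zeta\|^2.
$$

The part with weight $h^2$ is bounded by (4.15) and (5.1). ∎

We turn to the truncation error. For $k=1$ the contribution of the moving interface was also estimated in [9, 27]. For $k=2$ we use a cancellation in that contribution.

**Theorem 5.2 (Consistency).** *Let $v\in S_h^n$. If $k=1$, there are $\gamma_n,\gamma_n'\ge0$, independent of $v$, with $\tau\sum\gamma_n^2\le C\mathcal N_1^2$ and $\tau\sum(\gamma_n')^6\le C\mathcal N_1^6$, such that*

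$$
|(r^n,v)|\le C\tau\big(\gamma_n\|v\|+\gamma_n'\|v\|^{1/2}\|\nabla v\|^{1/2}\big).\tag{5.7}
$$

*If $k=2$, there are $\gamma_n\ge0$, independent of $v$, with $\tau\sum\gamma_n^2\le C\mathcal N_2^2$, such that*

$$
|(r^n,v)|\le C\tau^2\gamma_n\|\nabla v\|+C(\tau^2+h^2)\mathcal N_2|v|_*,\tag{5.8}
$$

$$
|(r^n,v)|\le C\tau^{1/2}(\tau+h)\mathcal N_2\|\nabla v\|.\tag{5.9}
$$

*Proof.* For $k=1$ we have $r^n=\tau^{-1}\int_{t_{n-1}}^{t_n}(q(t)-q(t_n))\,dt$. Insert (2.8) with $s=t_n$ and set

$$
\gamma_n=\frac1\tau\sum_\pm\int_{t_{n-1}}^{t_n}\|\partial_tq^\pm\|\,dt,\qquad\gamma_n'=\frac1\tau\sum_\pm\int_{t_{n-1}}^{t_n}\|q^\pm\|_{H^{2/3}}\,dt.
$$

The first part of $r^n$ has norm at most $\tau\gamma_n$. The second is supported in $\omega_{\Lambda\tau}(t_n)$, and by (2.1) its norm is at most $C\tau^{1/2}\gamma_n'$. Now (4.17) gives (5.7). The bounds on the sequences follow from Jensen's inequality and $\|q^\pm\|_{H^{2/3}}^6\le C\|q^\pm\|_{H^{1/2}}^4\|q^\pm\|_{H^1}^2$.

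Let $k=2$. Put $I=(t_{n-2},t_n)$, $\omega=\omega_{2\Lambda\tau}(t_n)$ and

$$
\mathfrak q(t)=\sum_\pm\sum_{i=0}^2\|\partial_t^iq^\pm(t)\|_{H^{2-i}(\Omega)},\qquad\gamma_n=\frac1\tau\int_I\mathfrak q\,dt.
$$

Then $\tau\sum\gamma_n^2\le C\mathcal N_2^2$. Fix $z\in H_0^1(\Omega)$ and let $W(t)=(u(t),z)$. By (2.10),

$$
W''(t)=\sum_\pm\int_{\Omega^\pm(t)}\Psi^\pm(t),\qquad\Psi^\pm=\big(\partial_tq^\pm+\nabla\cdot(\mathcal Vq^\pm)\big)z+q^\pm\mathcal V\cdot\nabla z.
$$

Taylor's formula gives

$$
(r^n,z)=\int_I\mathcal K(t)W''(t)\,dt,\qquad\mathcal K(t)=\frac{\frac12(t-t_{n-2})-2(t-t_{n-1})_+}{\tau}.\tag{5.10}
$$

The kernel satisfies $|\mathcal K|\le1$ and $\int_I\mathcal K\,dt=0$.

Freeze the domains by setting $W_0(t)=\sum_\pm\int_{\Omega^\pm(t_n)}\Psi^\pm(t)$. Then $|W_0'|\le C\mathfrak q\|\nabla z\|$. Because $\mathcal K$ has mean zero,

$$
\Big|\int_I\mathcal KW_0\,dt\Big|\le2\tau\int_I|W_0'|\,dt\le C\tau^2\gamma_n\|\nabla z\|.
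$$

By (2.1) and $\|q^\pm(t)\|_{H^1}\le C\mathcal N_2$,

$$
|W''-W_0|\le\sum_\pm\int_\omega|\Psi^\pm|\le C\tau\mathfrak q\|\nabla z\|+C\tau^{1/2}\mathcal N_2\|\nabla z\|_\omega.
$$

Combining these bounds, we get

$$
|(r^n,z)|\le C\tau^2\gamma_n\|\nabla z\|+C\tau^{3/2}\mathcal N_2\|\nabla z\|_\omega.\tag{5.11}
$$

In addition, (2.8) and (2.1) give $\|r^n\|\le2\sup_{t\in I}\|q(t)-q(t_n)\|\le C\tau^{1/2}\mathcal N_2$.

Now choose $z=\mathcal G(t_n)\mathcal L_h^nv$ and write $(r^n,v)=(r^n,z)+(r^n,v-z)$. Estimates (5.11), (4.15) and (4.16), together with $\tau^{1/2}h^{3/2}\le\tau^2+h^2$, prove (5.8). For (5.9), use instead $\gamma_n\le C\tau^{-1/2}\mathcal N_2$, $\|\nabla z\|\le C\|\nabla v\|$ and $\|v-z\|\le Ch\|\nabla v\|$. ∎

We can now prove the main result.

**Theorem 5.3.** *Let $d\in\{2,3\}$ and $k\in\{1,2\}$. Under the assumptions of Section 2, let $U^n$ solve (3.6) with a sufficiently large fixed $\sigma$ and with starting values satisfying (3.7). For every $h\le h_0$ and every $\tau=T/N$ with $N\ge k$,*

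$$
\max_{k\le n\le N}\|u(t_n)-U^n\|\le C(\tau^k+h^2)\,\mathcal N_k,\tag{5.12}
$$

$$
\max_{k\le n\le N}\|\nabla(u(t_n)-U^n)\|\le C(\tau^{(k+1)/2}+h)\,\mathcal N_k.\tag{5.13}
$$

*The constants $h_0$ and $C$ are independent of $h$, $\tau$ and the position of the interface relative to the mesh.*

*Proof.* Normalize $\mathcal N_k=1$. By (4.10) and (2.9), $\|\eta^n\|+h\|\nabla\eta^n\|\le Ch^2$, so it remains to estimate $\xi^n$. Split the solution of (3.9) as $\xi=\xi_{\rm s}+\xi_{\rm t}$. The part $\xi_{\rm s}$ has source $-D\eta^n$ and the starting values of $\xi$. The part $\xi_{\rm t}$ has source $r^n$ and zero starting values.

*Step 1: the dual problem.* Fix $M$ with $k\le M\le N$, and fix $\zeta\in S_h^M$. Put $Z^n=0$ for $n>M$ and $D^*Z^n=\tau^{-1}\sum_j\alpha_jZ^{n+j}$. For $n=M,\dots,k$, define $Z^n\in S_h^n$ by

$$
(D^*Z^n,v)+a^n(Z^n,v)=\tau^{-1}\delta_{nM}(\zeta,v)\qquad\forall v\in S_h^n,\tag{5.14}
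$$

where $\delta_{nM}$ is the Kronecker symbol. For any sequence $w^n\in L^2(\Omega)$,

$$
\tau\sum_{n=k}^M(Dw^n,Z^n)=\tau\sum_{n=k}^M(w^n,D^*Z^n)+B(w),\qquad B(w)=\sum_{i=0}^{k-1}\sum_{j=k-i}^k\alpha_j(w^i,Z^{i+j}).\tag{5.15}
$$

Since $D$ annihilates constant sequences, we obtain

$$
(\xi_{\rm t}^M,\zeta)=\tau\sum_{n=k}^M(r^n,Z^n),\tag{5.16}
$$

$$
(\xi_{\rm s}^M,\zeta)=-\tau\sum_{n=k}^{M-1}(\eta^n-\eta^M,D^*Z^n)-B(E-\eta^M).\tag{5.17}
$$

Put $s_n=t_M-t_n+\tau$ and $\rho_n=s_n+h^2$. For each fixed $0<a<1$ we have $\tau\sum\rho_n^{-a}\le\tau\sum s_n^{-a}\le C$.

The assumptions of Theorem 5.1 are invariant under time reversal. Thus (5.1), (5.2), (5.4) and (4.15) give

$$
\max\|Z^n\|^2+\tau\sum_{n=k}^M\big(\|\nabla Z^n\|^2+\rho_n\|\mathcal L_h^nZ^n\|^2\big)+\tau\sum_{n=k}^{M-1}\big(\|D^*Z^n\|_{-1}^2+\rho_n\|D^*Z^n\|^2\big)\le C\|\zeta\|^2.
$$

For nonnegative sequences, Hölder's inequality gives

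$$
\tau\sum x_n^{1/2}y_n^{1/2}\le\Big(\tau\sum\rho_n^{-1/2}\Big)^{1/2}\Big(\tau\sum x_n^2\Big)^{1/4}\Big(\tau\sum\rho_ny_n^2\Big)^{1/4}.
$$

Using this, and the Cauchy–Schwarz inequality with $a=35/36$, we conclude that

$$
\tau\sum_{n=k}^M|Z^n|_*+\tau\sum_{n=k}^{M-1}\Big(\rho_n^{1/72}\|D^*Z^n\|+\|D^*Z^n\|^{1/2}\|D^*Z^n\|_{-1}^{1/2}\Big)\le C\|\zeta\|.\tag{5.18}
$$

*Step 2: the spatial error.* Take $\zeta=\xi_{\rm s}^M$ in (5.17). Apply Theorem 4.5 with $\rho=\rho_n$ to each term of the sum, and then use (5.18). This gives

$$
\|\xi_{\rm s}^M\|\le Ch^2+C\max_{i<k}\|E^i\|.\tag{5.19}
$$

*Step 3: backward Euler.* Let $k=1$. By (5.19), (3.7) and the inverse inequality, $\|\xi_{\rm s}^M\|+h\|\nabla\xi_{\rm s}^M\|\le Ch^2$. By the Poincaré inequality, both assertions follow once we show that $\Phi:=\|\nabla\xi_{\rm t}^M\|\le C\tau$.

Take $\zeta=\mathcal L_h^M\xi_{\rm t}^M$. Let $Y$ solve the forward problem with $Y^0=0$ and $g^n=Z^n$. By (5.14), (5.15) and (5.3),

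$$
\tau\sum\|Z^n\|^2=a^M(Y^M,\xi_{\rm t}^M)\le C\Phi\Big(\tau\sum\|Z^n\|^2\Big)^{1/2}.
$$

Next test (5.14) with $\tau s_nZ^n$ and sum. Since $s_M=\tau$,

$$
c\tau\sum s_n\|\nabla Z^n\|^2\le\frac\tau2\sum\|Z^n\|^2+C\Phi\,\tau\|\nabla Z^M\|.
$$

The left side contains $c\tau^2\|\nabla Z^M\|^2$, so Young's inequality yields

$$
\tau\sum\big(\|Z^n\|^2+s_n\|\nabla Z^n\|^2\big)\le C\Phi^2.
$$

Now (5.16), (5.7) and Hölder's inequality give

$$
c\Phi^2\le C\tau\Phi\Big(1+\Big(\tau\sum(\gamma_n')^2s_n^{-1/2}\Big)^{1/2}\Big).
$$

Since

$$
\tau\sum(\gamma_n')^2s_n^{-1/2}\le\Big(\tau\sum(\gamma_n')^6\Big)^{1/3}\Big(\tau\sum s_n^{-3/4}\Big)^{2/3}\le C,
$$

we obtain $\Phi\le C\tau$.

*Step 4: BDF2.* Let $k=2$ and take $\zeta=\xi_{\rm t}^M$ in (5.16). By (5.8), (5.18) and the bound on $\tau\sum\|\nabla Z^n\|^2$, we get $\|\xi_{\rm t}^M\|\le C(\tau^2+h^2)$. Together with (5.19) and (3.7), this proves (5.12).

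If $\tau\le h$, the inverse inequality gives $\|\nabla\xi^n\|\le Ch$. If $\tau>h$, then $\|\xi^n\|\le C\tau^2$ and $\|DE^n\|\le C\tau$. Testing (3.9) with $\xi^n$ and using (5.9), we find

$$
c\|\nabla\xi^n\|^2\le(r^n,\xi^n)-(DE^n,\xi^n)\le C\tau^{3/2}\|\nabla\xi^n\|+C\tau^3.
$$

Hence $\|\nabla\xi^n\|\le C\tau^{3/2}$, which completes the proof of (5.13). ∎

**Remark 5.4 (Starting values).** By Theorem 4.3, both the IFE interpolant and the elliptic projection of $u_0$ are admissible choices of $U^0$. For BDF2, compute $U^1$ by $N$ backward Euler steps of length $\tau/N$, using the interpolated level set. The case $k=1$ of Theorem 5.3 then gives (3.7). This at most doubles the number of linear solves.

**Remark 5.5 (Comparison with [9]).** For $f=0$, the quantity $\mathcal N_1$ is bounded by a multiple of $\|\partial_tu\|_{L^2(H^1)}+\|\partial_{tt}u\|_{L^2(L^2)}$, with derivatives taken on each side of the interface. These norms already occur in the constant of (1.2). We use the fixed penalty of the standard partially penalized method, and make no claim for the penalty $\sigma/\tau$.

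**Remark 5.6 (Scope).** The nonobtuse condition is used only to keep $1+\kappa\Theta$ away from zero. This number is the determinant of the local interpolation problem, so the results hold on any shape regular, quasi-uniform mesh where it is bounded away from zero for all cuts. Convexity of $\Omega$ is used only for $H^2$ regularity. The interface is prescribed and smooth, the integrals in (3.6) are exact, and the constants may depend on the contrast $\beta^+/\beta^-$.

## 6. A Lower Bound

We report no numerical experiments. Instead we prove that the loss of half an order in (5.13) for BDF2 is real. Differentiating $[u]=0$ along the motion gives $[\partial_tu]=-[\nabla u\cdot\mathbf n]\,\mathcal V\cdot\mathbf n$. The jump hypothesis below therefore holds whenever $\beta^+\ne\beta^-$ and both the normal flux and the normal velocity are nonzero at some point of $\Gamma(T)$.

**Theorem 6.1.** *In the setting of Theorem 5.3 with $k=2$, suppose that $u$ is $C^3$ up to the boundary of each $Q^\pm$ and that $q^+(X_0,T)\ne q^-(X_0,T)$ for some $X_0\in\Gamma(T)$. Then there is $c>0$, depending also on $u$, such that*

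$$
\|\nabla(u(T)-U^N)\|\ge c\tau^{3/2}\qquad\text{whenever }\tau\le c\text{ and }h\le c\tau.
$$

*Proof.* The jump of $q$ forces $\partial_t\varphi(X_0,T)\ne0$. In a small neighborhood $\mathcal U$ of $X_0$, the equation $\varphi(X,t^*(X))=0$ therefore defines a smooth crossing time with $t^*(X_0)=T$ and $\nabla t^*\ne0$. Consider the layer

$$
S=\{X\in\mathcal U:T-\tau/4<t^*(X)<T\}.
$$

For $X\in S$ and small $\tau$, the function $t\mapsto u(X,t)$ has a single kink in $[t_{N-2},T]$, located at $t^*(X)$. The Taylor formula behind (5.10), applied pointwise, gives

$$
r^N(X)=\pm\mathcal K(t^*(X))\,(q^+-q^-)(X,t^*(X))+O(\tau),
$$

with a sign independent of $X$. We have $\mathcal K\le-5/8$ on $[T-\tau/4,T]$. Hence, for small $\mathcal U$ and $\tau$, the function $r^N$ has one sign on $S$ and $|r^N|\ge c$ there.

Choose nonnegative functions $\psi_0\in C_c^\infty(\mathcal U)$ and $\psi_1\in C_c^\infty(0,1/4)$ with $\psi_0(X_0)>0$ and $\psi_1\not\equiv0$. Set

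$$
v=I_h\big(\psi_0\,\psi_1((T-t^*)/\tau)\big).
$$

If $h/\tau$ is small, then $v$ is supported in $S$ and vanishes on $\mathcal B^N$, so $v\in S_h^N\cap H_0^1(\Omega)$. Moreover,

$$
v\ge0,\qquad\int_\Omega v\ge c\tau,\qquad\|v\|\le C\tau^{1/2},\qquad\|\nabla v\|\le C\tau^{-1/2}.
$$

For this test function, (1.1) and (3.6) give $(\beta(T)\nabla E^N,\nabla v)=(r^N-DE^N,v)$. By (5.12), $\|DE^N\|\le C\tau$. Therefore

$$
C\tau^{-1/2}\|\nabla E^N\|\ge c\tau-C\tau^{3/2},
$$

which proves the claim for small $\tau$. ∎

## References

[1] G. Dahlquist, G-stability is equivalent to A-stability, *BIT* 18 (1978), 384–401.

[2] T. Dupont, Mesh modification for evolution equations, *Math. Comp.* 39 (1982), 85–107.

[3] M. Duprez, J. Marguet, A. Lozinski and I. Voulis, A φ-FEM approach for time-dependent domains with unfitted meshes, arXiv:2609.15630.

[4] K. Eriksson and C. Johnson, Adaptive finite element methods for parabolic problems I: A linear model problem, *SIAM J. Numer. Anal.* 28 (1991), 43–77.

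[5] M. A. Fernández, B. Li and M. A. Olshanskii, Convergence of a CutFEM for fluid–structure interaction with a deforming interface, arXiv:2608.08140.

[6] S. Frei and T. Richter, A second order time-stepping scheme for parabolic interface problems with moving interfaces, *ESAIM Math. Model. Numer. Anal.* 51 (2017), 1539–1560.

[7] S. Frei and M. K. Singh, An implicitly extended Crank–Nicolson scheme for the heat equation on a time-dependent domain, arXiv:2203.06581.

[8] P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.

[9] R. Guo, Solving parabolic moving interface problems with dynamical immersed spaces on unfitted meshes: Fully discrete analysis, *SIAM J. Numer. Anal.* 59 (2021), 797–828. Statements are quoted from arXiv:2004.15005.

[10] R. Guo and T. Lin, A group of immersed finite element spaces for elliptic interface problems, *IMA J. Numer. Anal.* 39 (2019), 482–511.

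[11] R. Guo, T. Lin and Q. Zhuang, Improved error estimation for the partially penalized immersed finite element methods for elliptic interface problems, *Int. J. Numer. Anal. Model.* 16 (2019), 575–589.

[12] X. He, T. Lin, Y. Lin and X. Zhang, Immersed finite element methods for parabolic equations with moving interface, *Numer. Methods Partial Differential Equations* 29 (2013), 619–646.

[13] H. Ji, F. Wang, J. Chen and Z. Li, A new parameter free partially penalized immersed finite element and the optimal convergence analysis, arXiv:2103.10025.

[14] C. Lehrenfeld and M. A. Olshanskii, An Eulerian finite element method for PDEs in time-dependent domains, arXiv:1803.01779.

[15] C. Lehrenfeld and A. Reusken, Analysis of a Nitsche XFEM-DG discretization for a class of two-phase mass transport problems, *SIAM J. Numer. Anal.* 51 (2013), 958–983.

[16] J. Li, J. M. Melenk, B. Wohlmuth and J. Zou, Optimal a priori estimates for higher order finite elements for elliptic interface problems, *Appl. Numer. Math.* 60 (2010), 19–37.

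[17] Z. Li, T. Lin and X. Wu, New Cartesian grid methods for interface problems using the finite element formulation, *Numer. Math.* 96 (2003), 61–98.

[18] T. Lin, Y. Lin and X. Zhang, A method of lines based on immersed finite elements for parabolic moving interface problems, *Adv. Appl. Math. Mech.* 5 (2013), 548–568.

[19] T. Lin, Y. Lin and X. Zhang, Partially penalized immersed finite element methods for elliptic interface problems, *SIAM J. Numer. Anal.* 53 (2015), 1121–1144.

[20] T. Lin and Q. Zhuang, Optimal error bounds for partially penalized immersed finite element methods for parabolic interface problems, *J. Comput. Appl. Math.* 366 (2020), 112401.

[21] Y. Lou and C. Lehrenfeld, Isoparametric unfitted BDF–finite element method for PDEs on evolving domains, arXiv:2105.09162.

[22] M. Luskin and R. Rannacher, On the smoothing property of the Galerkin method for parabolic equations, *SIAM J. Numer. Anal.* 19 (1982), 93–113.

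[23] C. Ma and W. Zheng, A high-order unfitted finite element method for moving interface problems, arXiv:2112.14864.

[24] C. Makridakis and R. H. Nochetto, Elliptic reconstruction and a posteriori error estimates for parabolic problems, *SIAM J. Numer. Anal.* 41 (2003), 1585–1594.

[25] W. McLean, *Strongly Elliptic Systems and Boundary Integral Equations*, Cambridge University Press, 2000.

[26] J. A. Nitsche and A. H. Schatz, Interior estimates for Ritz–Galerkin methods, *Math. Comp.* 28 (1974), 937–958.

[27] P. Zunino, Analysis of backward Euler/extended finite element discretization of parabolic problems with moving interfaces, *Comput. Methods Appl. Mech. Engrg.* 258 (2013), 152–165.
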